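\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sG}{\mathsf G}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Uniform decoupling of perturbed saddle-point problems]
{Uniform decoupling of perturbed saddle-point problems with arbitrary coefficient jumps and interface conditions}
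\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one decomposition, which depends on the geometry alone, reduces the search for parameter-robust norms to independent small problems for a large class of perturbed saddle-point systems. The systems may have any number of vector and scalar fields, coupled through the divergence and across interfaces. Their coefficient matrices are constant on each cell and each facet of a simplicial partition and may jump arbitrarily. All constants depend only on the dimension and on the shape regularity of the partition.

For Taylor--Hood and related discretizations on unstructured meshes we obtain an explicit block diagonal preconditioner. Its condition number is independent of the mesh size, the coefficients, the boundary and interface conditions, and the numbers of fields and subdomains. For a fixed partition and number of fields its cost is linear. The blocks have polylogarithmic size, and we show that no decomposition into blocks of bounded size is uniformly stable. Applications include two-phase Stokes flow, fluid--structure interaction, Stokes--Darcy flow, and free flow coupled to multiple-network poroelasticity.
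\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Models of viscous flow, elasticity and flow in porous media, and the multiphysics models built from them, lead to operators
\[
\mathcal A=\begin{pmatrix}A&B^T\\ B&-C\end{pmatrix}
\]
with symmetric positive semidefinite (SPSD) $A$ and $C$. Their coefficients range over many orders of magnitude and jump across material interfaces. The theories of Babu\v{s}ka \cite{Bab}, Brezzi \cite{Bre} and Braess \cite{Bra} give conditions under which $\mathcal A$ is stable in given norms. If the stability is uniform in the parameters, the Riesz maps of these norms are robust preconditioners \cite{MW}. The difficulty is to find such norms in a form that is explicit and cheap to invert.

Zulehner \cite{Zul} characterized the robust norms by implicit relations. Hong, Kraus, Lymbery and Philo \cite{HKLP} introduced a norm fitting technique, in which one chooses two seminorms and verifies a coercivity estimate and a small inf-sup condition. The seminorms still have to be found, and the inf-sup condition proved, for each model.

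Accordingly, the literature proceeds model by model. Biot's equations are treated in \cite{LMW,HKLP}, and their multiple-network and Brinkman extensions in \cite{HKLP19,PLTMR,HKKLMR}. Interfaces require further work. A preconditioner for two-phase Stokes flow was proposed in \cite{OPR}. For Stokes--Darcy and Stokes--Biot coupling, \cite{HKM,BKKM,BHKMR} use fractional interface norms adapted to the formulation and to the boundary conditions; see \cite{BHW} for an alternative. Jumps in several coefficients are difficult even for the scalar operator $-\div\omega\nabla+\rho$. If $\omega$ and $\rho$ are ordered differently, the multilevel bounds of Kolev, Xu and Zhu \cite{KXZ} depend on the smaller of the two jumps. Spectral coarse spaces \cite{EGLW} give robust two-level methods for definite problems, at the price of coefficient-dependent eigenproblems and solves on subdomains.

In this paper we show that, for systems of this kind with piecewise constant isotropic coefficients, no analysis of the individual model is needed. We construct projections $P_\lambda$, determined by the geometry, that block diagonalize both $A$ and the Schur complement $C+BA^{-1}B^T$ up to uniform constants (Theorem~\ref{thm:main}). The same projections serve for all coefficient matrices, all interface and boundary conditions in the class, and any number of fields, in every dimension $d\ge2$. Interfaces may meet each other and the boundary, and no monotonicity of the coefficients is assumed. For finite element discretizations this gives a robust preconditioner of linear cost (Theorem~\ref{thm:fe}). To our knowledge such a result was not available even for two-phase generalized Stokes flow with arbitrary densities and viscosities on a partition with cross points.

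The proof has three steps. First, the Schur complement is written as a minimum of local terms plus the dual norm of a load on the interfaces. Second, we use tensor product wavelets and collect in one block all univariate wavelets that reach the ends of the interval. This block contains boundary layers of every width. Third, we introduce coordinates in which the surface measures of all facets are, up to constant factors, restrictions of a single weight. The adjoints of the projections on the facets then extend boundedly into the cells, also where facets meet, and this decouples the interface load.

Several ingredients are classical. These are tensor product splittings \cite{GO}, bases assembled from cubes \cite{CF,DS}, geometric layer meshes \cite{Mel}, diagonalization by congruence \cite{PLTMR}, and the fictitious space argument \cite{Nep}. So is the principle that a splitting which is stable for each of several forms is stable for their positive combinations \cite{Hac}; see also \cite{Bha}. That principle does not apply directly to a Schur complement, which is nonlocal and depends nonlinearly on the coefficients.

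Section~\ref{sec:framework} describes the class of problems, recalls two known results, and proves the main theorems. Section~\ref{sec:appl} contains applications. We do not discuss discretization errors, and operation counts refer to exact arithmetic.

\section{General framework}\label{sec:framework}

\subsection{Notation and problem formulation}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polyhedron and $\cT$ a conforming simplicial partition of $\Omega$. Its cells $K$ are the material subdomains. Its facets, interior or on $\partial\Omega$, are denoted by $F$, and $\sigma$ stands for a cell or a facet. The constants hidden in $\lesssim$ and $\eqsim$ depend only on $d$ and the shape regularity of $\cT$. Estimates on a cell and its facets are always made after scaling to $\operatorname{diam}K=1$.

We write $(\cdot,\cdot)_\sigma$ and $\|\cdot\|_\sigma$ for the $L^2(\sigma)$ inner product and norm. For a tuple $f=(f_i)$ of scalar, vector or matrix fields and an SPSD matrix $N$, set
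\[
\|f\|_{\sigma,N}^2:=\sum_{i,j}N_{ij}(f_i,f_j)_\sigma,\qquad
\|f\|_{\sigma,N^{-1}}:=\lim_{\delta\downarrow0}\|f\|_{\sigma,(N+\delta\,\id)^{-1}}\in[0,\infty].
\]
The second quantity is the dual of the first seminorm.

Each cell carries $n_K\ge0$ vector fields and $m_K\ge0$ scalar fields. Each facet may carry $m_F\ge0$ further scalar fields, such as Lagrange multipliers:
\[
v_K\in (H^1(K)^d)^{n_K},\qquad q_K\in H^1(K)^{m_K},\qquad q_F\in L^2(F)^{m_F}.
\]
Let $\gamma_Fv$ be the vector of the traces on $F$ of all Cartesian components of $v$ from the adjacent cells. Let $\gamma_Fq$ consist of the corresponding traces of $q$ and of $q_F$. Given arbitrary linear subspaces $\mathbb V_F$ and $\mathbb Q_F$, we put
\[
V:=\{v:\gamma_Fv\in\mathbb V_F\text{ a.e.\ on every }F\},\qquad
Q:=\{q:\gamma_Fq\in\mathbb Q_F\text{ a.e.\ on every }F\}.
\]
This covers Dirichlet and slip conditions, continuity, and balances of normal fluxes. The symmetric forms $a$, $c$ and the coupling $b$ are given by
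\begin{equation}\label{forms}
\begin{aligned}
a(v,v)&=\sum_K\big(\|v_K\|_{K,M_K}^2+\|\varepsilon(v_K)\|_{K,E_K}^2\big)+\sum_F\|\gamma_Fv\|_{F,G_F}^2,\\
c(q,q)&=\sum_K\big(\|q_K\|_{K,C_K}^2+\|\nabla q_K\|_{K,D_K}^2\big)+\sum_F\|\gamma_Fq\|_{F,H_F}^2,\\
b(v,q)&=\sum_K(\div v_K,B_Kq_K)_K+\sum_F(\gamma_Fv,B_F\gamma_Fq)_F .
\end{aligned}
\end{equation}
Here $\varepsilon$ is the symmetric gradient, and derivatives act field by field. The constant matrices $M_K$, $E_K$, $C_K$, $D_K$, $G_F$, $H_F$ are arbitrary SPSD matrices, and $B_K$, $B_F$ are arbitrary. We call these matrices and the subspaces $\mathbb V_F$, $\mathbb Q_F$ the \emph{coefficients}. Our only assumption on them is
\begin{equation}\label{definite}
a(v,v)>0\qquad\forall v\in V\setminus\{0\},
\end{equation}
with no quantitative lower bound. It implies that each $M_K+E_K$ is positive definite. The perturbed saddle-point operator is defined by
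\[
\mathcal A((u;p),(v;q)):=a(u,v)+b(v,p)+b(u,q)-c(p,q).
\]

If $X=(X(\sigma))_\sigma$ is a family of spaces of scalar functions, $V[X]$ and $Q[X]$ denote the elements of $V$ and $Q$ with all components in $X$. Operators on scalar functions are applied componentwise.

\subsection{Fitted norms and a uniform inf-sup condition}

We use the fitted norms of \cite{HKLP} in the variant where the norm on $V$ is fixed first:
\begin{equation}\label{norms}
\|v\|_V^2:=a(v,v),\qquad \|q\|_Q^2:=c(q,q)+|q|_b^2,\qquad |q|_b:=\sup_{v\in V,\ \|v\|_V\le1}b(v,q)\in[0,\infty].
\end{equation}

\begin{theorem}[cf.\ \cite{AN,HKLP}]\label{thm:fitted}
Complete $V$ and $\{q:\|q\|_Q<\infty\}$, modulo elements of norm zero, in the norms \eqref{norms}. Then $\mathcal A$, preconditioned by the Riesz map, has its spectrum in $[-1,\frac{1-\sqrt5}2]\cup[1,\frac{1+\sqrt5}2]$. The same holds for any subspaces of $V$ and $Q$, with the supremum taken over the subspace.
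\end{theorem}

Indeed, the polar decomposition of $B$ reduces the preconditioned operator to the matrices $\left(\begin{smallmatrix}1&s\\ s&s^2-1\end{smallmatrix}\right)$, $0\le s\le1$. The problem is therefore to make the norms \eqref{norms}, and above all $|q|_b$, explicit. The only inf-sup condition for the divergence that we need concerns a single field on a single simplex.

\begin{theorem}[Mardal, Sch\"oberl and Winther \cite{MSW}]\label{thm:MSW}
Let $\alpha,\eta\ge0$ with $\alpha+\eta>0$. For $f\in H^1(K)$,
\begin{equation}\label{MSW}
\inf_{g\in H^1(K)}\big(\|\nabla g\|_{K,\alpha^{-1}}^2+\|f-g\|_{K,\eta^{-1}}^2\big)\lesssim
\sup_{v\in H_0^1(K)^d}\frac{(\div v,f)_K^2}{\alpha\|v\|_K^2+\eta\|\nabla v\|_K^2}.
\end{equation}
\end{theorem}

For $\alpha=1$, $0<\eta\le1$ and a fixed Lipschitz domain this is \cite[Theorem 3.1]{MSW}. For $\eta=0$ take $g=f$. For $\eta\ge\alpha$ let $g$ be the mean of $f$ and use the Stokes inf-sup condition and Friedrichs' inequality. An affine Piola map transfers the estimate from a reference simplex to $K$.

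\subsection{A parameter-independent decomposition}\label{sec:decomp}

Let $\cZ$ be the set of vertices of $\cT$, and $y_i$ the position of the vertex $i$. For a vertex $z$ of $\sigma$ define the cube
\[
C(\sigma,z):=\{x\in[0,1]^{\cZ}:\ x_z=1,\ x_i=0\text{ if $i$ is not a vertex of }\sigma\}.
\]
The coordinates that vary on a cube, or on a face of it, are called \emph{free}, and the others \emph{frozen}. On the union of the cubes put
\[
\Phi(x):=\sum_i\zeta_i(x)y_i,\qquad \zeta_i(x):=x_i\int_0^1\prod_{l\ne i}(1-tx_l)\,dt .
\]
For $d=3$ this is the usual splitting of a tetrahedron into four hexahedra.

\begin{lemma}\label{lem:geo}
The map $\Phi$ is a homeomorphism onto $\overline\Omega$. It maps $C(\sigma,z)$ multilinearly and diffeomorphically onto the part of $\sigma$ where the barycentric coordinate of $z$ is maximal. There is a continuous function $w\eqsim1$, given on every $C(K,z)$ by the same polynomial, such that for every facet $F$
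\begin{equation}\label{weight}
(f,g)_F=|F|\sum_{z}\int_{C(F,z)}w\,(f\circ\Phi)\,(g\circ\Phi)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta_i\ge0$ and $\sum_i\zeta_i=1-\prod_l(1-x_l)=1$, so the $\zeta_i$ are the barycentric coordinates of $\Phi(x)$. Moreover, $\zeta_i=0$ if and only if $x_i=0$, and
\[
\zeta_i-\zeta_j=(x_i-x_j)\int_0^1\prod_{l\ne i,j}(1-tx_l)\,dt .
\]
Hence $\Phi$ maps the interior and the boundary of $C(\sigma,z)$ into the interior and the boundary of the stated polytope. Also, two points with the same image lie in a common cube.

For free $i\ne j$ we have $\partial_j\zeta_i\le0$, and
\[
\sum_{i\text{ free}}\partial_j\zeta_i=-\partial_j\zeta_z=\int_0^1t\prod_{l\ne z,j}(1-tx_l)\,dt>0 .
\]
So the Jacobian matrix and its averages along segments are strictly diagonally dominant. Thus $\Phi$ is injective and a local diffeomorphism on each cube. The image of the interior is open and closed in the interior of the polytope, so $\Phi$ is onto.

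On $C(F,z)$ the surface measure is $|F|\varrho\,dx$, where $\varrho=(d-1)!\det(\partial_j\zeta_i)$ is a fixed positive symmetric polynomial in $d-1$ variables. Express $\varrho$ through the elementary symmetric polynomials and replace these by the ones of the same degree in $d$ variables. The resulting symmetric polynomial reduces to $\varrho$ whenever one variable vanishes. Adding a large multiple of the product of all $d$ variables makes it positive on $[0,1]^d$. Let $w$ be this polynomial in the free coordinates of $C(K,z)$. At a point common to two cubes the free coordinates agree up to a permutation, so $w$ is continuous.
\end{proof}

For example, one can take $w=1/2$ for $d=2$ and $w=(3-x_1-x_2-x_3+x_1x_2x_3)/6$ for $d=3$. From now on we identify $f$ with $f\circ\Phi$. We fix an integer $r\ge3$ that exceeds the degree of $w$ in each variable.

We use biorthogonal spline wavelets of Cohen, Daubechies and Feauveau \cite[Section 6]{CDF}. These are functions $\psi,\tilde\psi$, supported in $[-L,L]$ for some $L\in\mathbb N$, with the following properties, where $\psi_{jl}:=2^{j/2}\psi(2^j\cdot-l)$.
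\begin{itemize}
\item $\psi$ is a continuous linear spline with knots in $\frac12\mathbb Z$, orthogonal to polynomials of degree $r$.
\item $\tilde\psi\in C^2$ is orthogonal to the continuous linear splines with knots in $\mathbb Z$.
\item The systems $(\psi_{jl})$ and $(\tilde\psi_{jl})$ are biorthogonal.
\item The space $\sX^J$ of continuous piecewise linear functions on the uniform mesh of $[0,1]$ of width $2^{-J}$ is spanned by $1$, $x$ and the restrictions of the $\psi_{jl}$ with $0\le j<J$.
\end{itemize}
The wavelets indexed by $I:=\{(j,l):j\ge0,\ L<l<2^j-L\}$ are supported inside $(0,1)$. Put
\[
p_\nu u:=(u,\tilde\psi_\nu)\psi_\nu\quad(\nu\in I),\qquad p_0:=\id-\sum_{\nu\in I}p_\nu .
\]
For $\lambda\in(I\cup\{0\})^{\cZ}$ we define, on every cube and on every face of a cube,
\begin{equation}\label{tensor}
P_\lambda:=\bigotimes_{i\text{ free}}p_{\lambda_i}\quad\text{if $\lambda_i=0$ for all frozen $i$},\qquad P_\lambda:=0\quad\text{otherwise}.
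\end{equation}
Let $|\lambda|$ be the number of nonzero entries of $\lambda$. Only indices with $|\lambda|\le d$ matter.

To treat the continuous and discrete cases together, let $J\in\mathbb N\cup\{\infty\}$. The \emph{geometric mesh} of level $J$ has as nodes the points of $2^{-j}\mathbb Z\cap[0,1]$ within distance $4L2^{-j}$ of $\{0,1\}$, for all integers $0\le j\le J$. It has $O(J)$ intervals, and the lengths of neighbouring intervals differ by a factor of at most two. Let $\sY^J$ and $\sG_0$ be the $H^1$ functions that are piecewise polynomials of degree $r$ on the uniform and on the geometric mesh of level $J$, respectively. Set $\sX^\infty=\sY^\infty:=H^1(0,1)$ and $\sG_\nu:=\operatorname{span}\{\psi_\nu\}$ for $\nu\in I$.

For finite $J$, let $X^J(\sigma)$ consist of the continuous functions that lie in the tensor power of $\sX^J$ on each cube of $\sigma$. Let $Y^J(\sigma)$ consist of the continuous $u$ such that $wu$ lies in the tensor power of $\sY^J$ on each cube. Then $X^J\subset Y^J$, and both contain the affine functions. For $J=\infty$ both spaces are $H^1(K)$ on cells and $L^2(F)$ on facets.

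Put $V^J:=V[Y^J]$. Let $V^J_\lambda$ consist of those $v\in V^J$ for which the components of $wv$ lie in the closure of $\bigotimes_{i\text{ free}}\sG_{\lambda_i}$ on each cube, and vanish on the cubes where some frozen $\lambda_i$ is nonzero.

\begin{definition}\label{def:local}
For $q\in Q$ and $g=(g_K)$ with $g_K\in H^1(K)^{n_K}$, define
\begin{align*}
e(g,q)&:=\sum_K\big(\|\nabla g_K\|^2_{K,M_K^{-1}}+\|B_Kq_K-g_K\|^2_{K,E_K^{-1}}\big),\\
\mu_F(g,q)&:=B_F\gamma_Fq+(g_K\otimes\mathbf n_K)_{K\supset F},
\end{align*}
where $\mathbf n_K$ is the outer unit normal. For a subspace $W\subset V$ let
\[
\langle\mu,v\rangle:=\sum_F(\mu_F,\gamma_Fv)_F,\qquad
\|\mu\|_{W'}:=\sup_{v\in W,\ \|v\|_V\le1}\langle\mu,v\rangle,
\]
and
\[
\cE_W(g,q):=c(q,q)+e(g,q)+\|\mu(g,q)\|_{W'}^2 .
\]
The \emph{block seminorm} of $q\in P_\lambda Q[X^J]$ is given by
\[
\tn q_{\lambda,J}^2:=\inf\{\cE_{V_\lambda^J}(g,q):\ g\text{ has its components in }P_\lambda X^J\}.
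\]
\end{definition}

A block seminorm involves $O(J^{d-|\lambda|})$ unknowns per field and cell. For $J=\infty$ these are indexed by the widths of the layers in $d-|\lambda|$ directions. We can now state our main result.

\begin{theorem}\label{thm:main}
The $P_\lambda$ are mutually annihilating projections on $V$ and on $Q$ whose sum is the identity. For all coefficients satisfying \eqref{definite}, and all $v\in V$ and $q\in Q$,
\begin{equation}\label{main}
\|v\|_V^2\eqsim\sum_\lambda\|P_\lambda v\|_V^2,\qquad
\|q\|_Q^2\eqsim\sum_\lambda\tn{P_\lambda q}_{\lambda,\infty}^2\eqsim\sum_\lambda\|P_\lambda q\|_Q^2 .
\end{equation}
Consequently $\mathcal A$ is continuous and inf-sup stable in these block diagonal norms. All constants depend only on $d$ and the shape regularity of $\cT$.
\end{theorem}

The proof rests on four lemmas. The first moves the nonlocal part of $\|q\|_Q$ to the facets.

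\begin{lemma}\label{lem:split}
For all $q\in Q$ we have $\|q\|_Q^2\eqsim\inf_g\cE_V(g,q)$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
b(v,q)=\sum_K\big[(\div v_K,B_Kq_K-g_K)_K-(v_K,\nabla g_K)_K\big]+\langle\mu(g,q),v\rangle .
\]
The sum over the cells is at most $\sqrt d\,e(g,q)^{1/2}\|v\|_V$ in modulus. Hence each of $|q|_b$ and $\|\mu(g,q)\|_{V'}$ is bounded by the other plus $\sqrt d\,e(g,q)^{1/2}$. It remains to show that $\inf_ge(g,q)\lesssim|q|_b^2$.

Choose an invertible $Z_K$ for which $Z_K^TM_KZ_K$ and $Z_K^TE_KZ_K$ are diagonal. Replacing $v_K$, $g_K$, $B_K$ by $Z_K^{-1}v_K$, $Z_K^Tg_K$, $Z_K^TB_K$, we may assume that $M_K$ and $E_K$ are diagonal. Fields that vanish on all facets belong to $V$. For such fields, different cells and different field indices are $a$-orthogonal. Since $\|\varepsilon(v)\|_K\le\|\nabla v\|_K$, it follows that $|q|_b^2$ is at least the sum, over all $K$ and $i$, of the right-hand sides of \eqref{MSW} with $f=(B_Kq_K)_i$, $\alpha=(M_K)_{ii}$ and $\eta=(E_K)_{ii}$. The sum of the left-hand sides is $\inf_ge(g,q)$.
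\end{proof}

\begin{definition}\label{def:adm}
Let $(L_\lambda)$ be a family of linear operators between spaces of scalar functions, defined on all cells and facets. It is called \emph{admissible} if
\begin{enumerate}
\item[(a)] $(L_\lambda u)|_F=L_\lambda(u|_F)$ for $u$ on $K$ and each facet $F$ of $K$;
\item[(b)] $L_0\rho=\rho$ and $L_\lambda\rho=0$ for $\lambda\ne0$, for all affine functions $\rho$;
\item[(c)] in each of the norms of $L^2(K)$, $H^1(K)$ and $L^2(F)$,
\begin{equation}\label{square}
\sum_\lambda\|L_\lambda u\|^2\lesssim\|u\|^2,\qquad
\Big\|\sum_\lambda L_\lambda u_\lambda\Big\|^2\lesssim\sum_\lambda\|u_\lambda\|^2 .
\end{equation}
\end{enumerate}
A single operator is admissible if it is so as a family with the one index $0$.
\end{definition}

\begin{lemma}\label{lem:adm}
An admissible family preserves the constraints that define $V$ and $Q$. It satisfies \eqref{square} with $\|\cdot\|^2$ replaced by each of the quadratic forms $a$, $c$ and $e$. Moreover, $\mu(L_\lambda g,L_\lambda q)=L_\lambda\mu(g,q)$.
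\end{lemma}

\begin{proof}
The $L_\lambda$ commute with traces and with constant matrices, and the normal is constant on each facet. This gives the first and the last claim. For a term $\|f\|_{\sigma,N}^2$, apply (c) to the components of $N^{1/2}f$.

For the terms with derivatives the same device reduces the claim to a single field. By (b), subtracting a rigid motion from $v$ on $K$ does not change $\varepsilon(L_\lambda v)$. So (c) in $H^1(K)$ and Korn's inequality give \eqref{square} for $\|\varepsilon(\cdot)\|_K$. Constants and Poincar\'e's inequality do the same for $\|\nabla\cdot\|_K$. For $e$, use the matrices $(M_K+\delta\,\id)^{-1}$ and $(E_K+\delta\,\id)^{-1}$ and let $\delta\downarrow0$.
\end{proof}

The next lemma extends the adjoints of the $P_\lambda$ from the facets into the cells.

\begin{lemma}\label{lem:families}
Let $J\in\mathbb N\cup\{\infty\}$. The $P_\lambda$ form an admissible family of mutually annihilating projections on $X^J$ whose sum is the identity. There are admissible families $(P^\sharp_\lambda)$ and $(P^\flat_\lambda)$ on $Y^J$ such that $P_\lambda^\flat V^J\subset V^J_\lambda$ and
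\begin{equation}\label{adjoint}
(P^\sharp_\lambda u,f)_F=(u,P_\lambda f)_F=(P^\flat_\lambda u,P_\lambda f)_F\qquad\forall u\in Y^J(F),\ f\in X^J(F).
\end{equation}
The constants do not depend on $J$.
\end{lemma}

\begin{proof}
\emph{Step 1: interpolants.} Consider the uniform or the geometric mesh. For $u\in H^1(0,1)$ let $\pi u$ be the continuous piecewise polynomial of degree $r$ determined as follows. On each interval it has the same moments as $u$ up to degree $r-2\ge1$. At an interior node it takes the value of the $L^2$ projection of $u$ onto polynomials of degree $r$ on the interval to the left. At $0$ and $1$ it equals $u$; on the infinite geometric mesh this holds by continuity.

The operator $\pi$ is local and reproduces polynomials of degree $r$. By scaling,
\[
\|(\pi u)'\|_{L^2}\lesssim\|u'\|_{L^2},\qquad \|\pi u\|_{L^2}^2\lesssim\|u\|_{L^2}^2+2^{-J}\big(u(0)^2+u(1)^2\big).
\]
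Hence $\pi$ is bounded in $L^2$ and in $H^1$, both on $H^1_0(0,1)$ and on $\sY^J$. We write $\pi_{\rm u}$ for the uniform mesh, with $\pi_{\rm u}:=\id$ if $J=\infty$, and $\pi_{\rm g}$ for the geometric mesh.

\emph{Step 2: one variable.} For $\nu=(j,l)\in I$ with $j<J$, define on $\sY^J$
\[
p_\nu^\sharp u:=(u,\psi_\nu)\,\pi_{\rm u}\tilde\psi_\nu,\qquad p^\flat_\nu u:=(u,\psi_\nu)\,\psi_\nu/\|\psi\|_{L^2}^2 .
\]
For $j\ge J$ let both be zero; in that case $p_\nu$ vanishes on $\sX^J$ as well. Put $p_0^\sharp:=\id-\sum_{\nu\in I}p_\nu^\sharp$ and $p_0^\flat:=\pi_{\rm g}$.

If $\theta$ has compact support, bounded variation and mean zero, then $(\theta_{jl})$ is a Bessel sequence in $L^2(\mathbb R)$. Indeed, the block of the Gram matrix for the levels $j,j'$ has absolute row and column sums $O(2^{-|j-j'|/2})$. This applies to $\psi$ and $\tilde\psi$, to their derivatives, and to their compactly supported primitives. Integrating by parts, we get for $\theta\in\{\psi,\tilde\psi\}$ and $s\in\{0,1\}$
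\[
\sum_{\nu\in I}4^{js}(u,\theta_\nu)^2\lesssim\|u\|_{H^s}^2,\qquad
\Big\|\sum_{\nu\in I}\xi_\nu\theta_\nu\Big\|_{H^s}^2\lesssim\sum_{\nu\in I}4^{js}\xi_\nu^2 .
\]
Together with Step 1, this shows that each of the families $t=p,p^\sharp,p^\flat$ satisfies \eqref{square} in $L^2(0,1)$ and in $H^1(0,1)$. Each also satisfies
\begin{equation}\label{ends}
(t_\nu u)(x)=\delta_{\nu0}\,u(x)\qquad\text{for }x\in\{0,1\}.
\end{equation}
Furthermore, $t_\nu u=\delta_{\nu0}u$ for polynomials $u$ of degree $1$ if $t=p$, and of degree $r$ if $t=p^\sharp$ or $t=p^\flat$.

By biorthogonality, the $p_\nu$ are mutually annihilating projections on $\sX^J$. For finite $J$, the space $p_0\sX^J$ is spanned by $1$, $x$ and the $\psi_{jl}$ with $j<J$ and $(j,l)\notin I$. Such a wavelet has knots in $2^{-j-1}\mathbb Z$, and on $[0,1]$ it is supported within distance $2L2^{-j}$ of $\{0,1\}$. So $p_0f$ is piecewise linear on the geometric mesh for $f\in\sX^J$. By density this also holds for $J=\infty$. Since $\pi_{\rm u}$ and $\pi_{\rm g}$ preserve linear moments on their intervals,
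\begin{equation}\label{adj1}
(p_\nu^\sharp u,f)=(u,p_\nu f)=(p_\nu^\flat u,p_\nu f)\qquad\forall u\in\sY^J,\ f\in\sX^J,\ \nu\in I\cup\{0\}.
\end{equation}

\emph{Step 3: tensor products.} Let $T_\lambda$ be built from $t$ by the rule \eqref{tensor}. The estimates \eqref{square} say that the maps $u\mapsto(t_\nu u)_\nu$ and $(u_\nu)\mapsto\sum t_\nu u_\nu$ are bounded in Hilbert norms, so their tensor powers are bounded too. The squared $H^1$ norm on a cube is equivalent to a sum of squared tensor product norms, each with one $H^1$ factor. Hence $(T_\lambda)$ satisfies \eqref{square} in $L^2$ and in $H^1$ on each cube.

By \eqref{ends}, $T_\lambda$ commutes with the restriction to any face of codimension one of a cube. This is clear for elementary tensors and follows in general by density. Therefore $T_\lambda$ preserves the matching of traces between the cubes of a simplex, and (a) and (c) hold.

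For $t=p$ we have $T_\lambda=P_\lambda$. The algebraic properties are inherited from the $p_\nu$, and (b) holds because affine functions are multilinear on each cube. For $t=p^\sharp$ and $t=p^\flat$, define $P_\lambda^\sharp u$ and $P_\lambda^\flat u$ as $w^{-1}T_\lambda(wu)$. Multiplication by $w^{\pm1}$ preserves (a) and (c). Property (b) holds because $w\rho$ has degree at most $r$ in each variable. The inclusion $P^\flat_\lambda V^J\subset V_\lambda^J$ follows from the definitions and Lemma~\ref{lem:adm}. Finally, \eqref{adjoint} is the tensor product of \eqref{adj1}, applied to $wu$ and $f$, in view of \eqref{weight}.
\end{proof}

\begin{lemma}\label{lem:decouple}
For $q\in Q[X^J]$ let $N_J(q)^2$ be the infimum of $\cE_{V^J}(g,q)$ over all $g$ with components in $X^J$. Then, uniformly in $J\in\mathbb N\cup\{\infty\}$,
\[
N_J(q)^2\eqsim\sum_\lambda\tn{P_\lambda q}_{\lambda,J}^2 .
\]
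\end{lemma}

\begin{proof}
Let $\mu$ have its components in $X^J$. For $v\in V^J$, \eqref{adjoint} and Lemma~\ref{lem:adm} give
\[
\langle\mu,v\rangle=\sum_\lambda\langle P_\lambda\mu,P^\flat_\lambda v\rangle
\lesssim\Big(\sum_\lambda\|P_\lambda\mu\|^2_{(V_\lambda^J)'}\Big)^{1/2}\|v\|_V .
\]
Conversely, for finitely many $v_\lambda\in V_\lambda^J$,
\[
\sum_\lambda\langle P_\lambda\mu,v_\lambda\rangle=\Big\langle\mu,\sum_\lambda P^\sharp_\lambda v_\lambda\Big\rangle
\lesssim\|\mu\|_{(V^J)'}\Big(\sum_\lambda\|v_\lambda\|_V^2\Big)^{1/2}.
\]
Thus $\|\mu\|_{(V^J)'}^2\eqsim\sum_\lambda\|P_\lambda\mu\|^2_{(V_\lambda^J)'}$. The forms $c$ and $e$ decouple by Lemma~\ref{lem:adm}, where we take $u_\lambda=P_\lambda u$ in \eqref{square}. Since $\mu(P_\lambda g,P_\lambda q)=P_\lambda\mu(g,q)$, we obtain
\begin{equation}\label{Edec}
\cE_{V^J}(g,q)\eqsim\sum_\lambda\cE_{V_\lambda^J}(P_\lambda g,P_\lambda q).
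\end{equation}
Taking the infimum over $g$ proves $\gtrsim$.

For the converse we may assume that the sum of the squared block seminorms is finite. Choose $g_\lambda=P_\lambda g_\lambda$ that attain the infima in Definition~\ref{def:local} up to errors with arbitrarily small sum. On each cell, $e(g_\lambda,P_\lambda q)$ bounds $\|\nabla g_\lambda\|_K^2$ and $\|B_KP_\lambda q_K-g_\lambda\|_K^2$ up to a factor independent of $\lambda$. So $\sum_\lambda\|g_\lambda\|_{H^1(K)}^2<\infty$. By \eqref{square}, $g:=\sum_\lambda g_\lambda$ converges in $H^1(K)$, and $P_\lambda g=g_\lambda$. Now apply \eqref{Edec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on the projections and on $\|\cdot\|_V$ follow from Lemmas~\ref{lem:adm} and~\ref{lem:families}. Lemma~\ref{lem:split} says that $\|q\|_Q\eqsim N_\infty(q)$, so Lemma~\ref{lem:decouple} gives the first equivalence for $\|q\|_Q$. Applied to $P_\lambda q$, it yields $\|P_\lambda q\|_Q\eqsim\tn{P_\lambda q}_{\lambda,\infty}$, and hence the second. Stability follows from Theorem~\ref{thm:fitted}.
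\end{proof}

\begin{remark}\label{rem:symbol}
Most blocks have $|\lambda|=d$, and these are given by a formula. On a cell, an element of such a block is $q=\xi\Psi$, where $\xi\in\mathbb R^{m_K}$ and $\Psi$ is a product of $d$ wavelets that vanishes on $\partial K$. Then $\mu=0$. With $\omega:=\|\nabla\Psi\|_K/\|\Psi\|_K$, minimizing over $g$ shows that the cell contributes
\begin{equation}\label{symbol}
\|\Psi\|_K^2\;\xi^T\big[C_K+\omega^2D_K+\omega^2B_K^T(M_K+\omega^2E_K)^{-1}B_K\big]\xi
\end{equation}
to $\tn q_{\lambda,J}^2$. The matrix in brackets is the Fourier symbol of the Schur complement at frequency $\omega$. All effects of boundaries and interfaces are confined to the blocks with $|\lambda|<d$.
\end{remark}

The remaining blocks grow with $J$, and some growth is unavoidable. The squares of the three (semi)norms in the next result are instances of $c$. In particular, there is no basis in which diagonal scaling is robust for all problems \eqref{forms}.

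\begin{proposition}\label{prop:lower}
Let $F$ be a facet of $K$, let $1\le J<\infty$, and let $X^J(K)=\bigoplus_\alpha X_\alpha$. Suppose that $\kappa^{-1}\|u\|^2\le\sum_\alpha\|u_\alpha\|^2\le\kappa\|u\|^2$ for all $u=\sum_\alpha u_\alpha$ with $u_\alpha\in X_\alpha$, in each of $L^2(K)$, $H^1(K)$ and $L^2(F)$. Then $\max_\alpha\dim X_\alpha\gtrsim J$, with a constant that also depends on $\kappa$.
\end{proposition}

\begin{proof}
Put $\|u\|_t^2:=\|u\|_K^2+t^2\|u\|_{H^1(K)}^2$. For $2^{-J}\le t\le1$ let $u^t\in X^J(K)$ be the nodal interpolant of $(1-\delta_F/t)_+$, where $\delta_F$ is the distance to the hyperplane of $F$. Then $u^t=1$ on $F$ and $\|u^t\|_t^2\lesssim t$. By the equivalence in $L^2(F)$, the traces $f_\alpha:=u^t_\alpha|_F$ do not depend on $t$, and
\[
\sum_\alpha\|u^t_\alpha\|_t^2\lesssim t\sum_\alpha\|f_\alpha\|_F^2 .
\]
Hence there is $\alpha$ with $f_\alpha\ne0$ such that $\phi(t):=\|u_\alpha^t\|_t^2/(t\|f_\alpha\|_F^2)$ has mean $\lesssim1$ on $[2^{-J},1]$ with respect to $dt/t$.

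Let $(e_i)$ be a basis of $X_\alpha$ that is orthonormal in $L^2(K)$ and orthogonal in $H^1(K)$, and let $\omega_i:=\|e_i\|_{H^1(K)}$. The multiplicative trace inequality gives $\|e_i\|_F^2\lesssim\omega_i$. Expanding $u_\alpha^t$ and using the Cauchy--Schwarz inequality, we get $1/\phi(t)\lesssim\sum_it\omega_i/(1+t^2\omega_i^2)$. By Jensen's inequality,
\[
J\lesssim\int_{2^{-J}}^1\frac{dt}{t\phi(t)}\lesssim\sum_i\int_0^\infty\frac{\omega_i\,dt}{1+t^2\omega_i^2}=\frac\pi2\dim X_\alpha .\qedhere
\]
\end{proof}

\subsection{Finite element discretizations}\label{sec:fe}

Let $\cT_h$ be a conforming, shape-regular simplicial refinement of $\cT$ whose elements in $K$ have diameter comparable to $h\operatorname{diam}K$. No hierarchy of meshes is required. Let $X_h(\sigma)$ and $Y_h(\sigma)$ be the continuous Lagrange spaces on $\sigma$ of degrees $k\ge1$ and $k'\ge1$, and put
\[
V_h:=V[Y_h],\qquad Q_h:=Q[X_h].
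\]
Let $\mathcal A_h$ be the Galerkin matrix, and let $\|\cdot\|_{Q_h}$ be given by \eqref{norms} with the supremum over $V_h$. We impose two conditions that involve no coefficients.

\begin{assumption}\label{ass}
There is $\beta>0$ such that for all cells $K$ and facets $F$,
\begin{align}
\sup_{v\in(Y_h(K)\cap H_0^1(K))^d}\frac{(v,\nabla q)_K}{\|v\|_K}&\ge\beta\|\nabla q\|_K\qquad\forall q\in X_h(K),\label{A1}\\
\sup_{u\in Y_h(F)\cap H_0^1(F)}\frac{(u,q)_F}{\|u\|_F}&\ge\beta\|q\|_F\qquad\forall q\in X_h(F).\label{A2}
\end{align}
\end{assumption}

\begin{remark}
If $k'\ge k+d$, Assumption~\ref{ass} holds on every mesh: multiply $\nabla q$ and $q$ by element bubbles. For the Taylor--Hood pair $k'=k+1$ it holds if each element of each $K$ and each $F$ has a vertex in the relative interior of $K$ or $F$. Following \cite{BP,Bof}, take $v=\sum\varphi_y\varphi_{y'}(t\cdot\nabla q)t$ in \eqref{A1}. Here the sum runs over the edges $yy'$ with an interior endpoint, $t$ is the unit tangent, and $\varphi_y$ is the hat function of $y$. In \eqref{A2} take $u=q\sum\varphi_y$, summed over the interior vertices of $F$.
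\end{remark}

In this subsection constants may also depend on $k$, $k'$, $\beta$, and the regularity and quasi-uniformity constants of $\cT_h$. Let $J$ be the least integer with $2^{-J}\le\delta_0h$, where the constant $\delta_0$ is fixed in Lemma~\ref{lem:transfer}. That lemma provides sparse, coefficient-independent operators $R:X^J\to Y_h$ and $R:X^J\to X_h$. Let $R_{V,\lambda}$ and $R_{Q,\lambda}$ be their matrices on $P_\lambda V[X^J]$ and $P_\lambda Q[X^J]$. Let $\mathsf A_\lambda$ and $\mathsf S_\lambda$ be the matrices of $a$ and $\tn\cdot_{\lambda,J}^2$ on these spaces. With $^+$ denoting the pseudoinverse, define
\begin{equation}\label{prec}
\mathcal B_h:=\begin{bmatrix}\sum_\lambda R_{V,\lambda}\mathsf A_\lambda^{-1}R_{V,\lambda}^T&\\ &\sum_\lambda R_{Q,\lambda}\mathsf S_\lambda^{+}R_{Q,\lambda}^T\end{bmatrix}.
\end{equation}

\begin{theorem}\label{thm:fe}
Let Assumption~\ref{ass} hold. There are $h_0>0$ and $C_*\ge1$, independent of the coefficients, of the numbers of fields and of $\#\cT$, such that the following holds for $h\le h_0$ and all coefficients satisfying \eqref{definite}.
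\begin{enumerate}
\item[(i)] All eigenvalues of $\mathcal B_h\mathcal A_h$ on $(V_h\times Q_h)/\ker\mathcal A_h$ lie in $[-C_*,-C_*^{-1}]\cup[C_*^{-1},C_*]$.
\item[(ii)] Let the numbers of fields be bounded. The block $\lambda=0$ has dimension $O(\#\cT\,|\log h|^d)$. Apart from dense linear algebra on this block, $\mathcal B_h$ can be set up and applied in $O(\#\cT\,h^{-d})$ operations. For fixed $\cT$ the total cost is $O(h^{-d})$.
\end{enumerate}
Part \textup{(i)} remains true if the block matrices are computed with a suitable fixed Gauss rule, as is done in \textup{(ii)}.
\end{theorem}

To prove this we transfer functions between the finite element spaces and the tensor product spaces. Since the Schur complement contains a dual norm, the transfer operators must have bounded adjoints on the facets. We achieve this by preserving local moments.

We denote by $I_h$ and $I_J$ the nodal interpolants into a Lagrange space and into $X^J$. As $2^{-J}\eqsim h$, the usual local inverse inequalities at scale $h$ hold in $X_h$, $Y_h$, $X^J$ and $Y^J$, for functions and for their gradients. We call an operator between these spaces \emph{local} if its value at any point of $\sigma$ is bounded by a constant times the supremum of the argument over the points of $\sigma$ within distance $O(h)$. By the inverse inequalities, a local operator is bounded in $L^2(\sigma)$. If it reproduces constants, subtracting local constants shows that it is also bounded in $H^1(K)$.

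\begin{lemma}\label{lem:transfer}
If $h_0$ and $\delta_0$ are small enough, there are local admissible operators $T:X_h\to X^J$ and $R:X^J\to X_h$ with $RT=\id$ and the following property. Each facet is partitioned into simplices $\omega$ of diameter $\eqsim h$ and measure $\eqsim h^{d-1}$, and
\begin{equation}\label{moments}
(Lq-q,\rho)_\omega=0\qquad\text{for $L\in\{T,R\}$, all $\omega$ and all affine $\rho$}.
\end{equation}
The same holds with $Y_h$ in place of $X_h$.
\end{lemma}

\begin{proof}
Subdivide each facet uniformly into simplices $\omega$ of diameter $\eqsim\Lambda h$, each containing a ball of radius $\Lambda h$ in $F$. Here $\Lambda$ is a large constant, and the subdivision exists for $h\le h_0$. Fix a regular $(d-1)$-simplex inscribed in the concentric ball of half the radius.

Suppose that $\eta_1,\dots,\eta_d$ take values in $[0,1]$, have integrals $\eqsim h^{d-1}$ over $F$, and are supported within distance $O(h)$ of the respective vertices of this simplex. For large $\Lambda$ their supports in $F$ lie inside $\omega$, and their centroids form a shape-regular simplex. Hence, for bounded $f$, there is a unique combination of the $\eta_i$ with the same affine moments on $\omega$ as $f$. Its coefficients are $\lesssim\sup_\omega|f|$.

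Define $Rq$ as $I_hq$ plus these combinations for $f=q-I_hq$, summed over all $\omega\subset\sigma$. For the $\eta_i$ we take hat functions of mesh vertices in the relative interior of $F$. On an adjacent cell they vanish on all other facets.

For $T$, consider the Lagrange nodes $y$ of degree $2k$. They include the nodes of degree $k$. Let $\eta_y$ be the $I_J$-interpolant of a function with values in $[0,1]$ that equals one in the ball of radius $r_y$ about $y$ and vanishes outside the ball of radius $2r_y$. Choose $r_y\eqsim h$, the same for all cells containing $y$, so that in each cell the balls of radius $3r_y$ are disjoint and miss the facets that do not contain $y$. For small $\delta_0$ we have $\eta_y=1$ in the ball of radius $r_y/2$ and $\eta_y=0$ outside the ball of radius $3r_y$. Put
\[
T_0q:=I_Jq+\sum_{y\in\sigma\text{ of degree }k}(q-I_Jq)(y)\,\eta_y .
\]
Define $Tq$ as $T_0q$ plus the moment corrections for $f=q-T_0q$. For the $\eta_i$ we now take functions $\eta_y$ at interior nodes of $F$ that are not nodes of degree $k$.

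Both operators are local, commute with traces, reproduce affine functions and satisfy \eqref{moments}. So they are admissible. For $q\in X_h$ we have $I_hTq=q$. The correction in $RTq$ is then determined by the moments of $Tq-q$, which vanish. Thus $RTq=q$.
\end{proof}

\begin{lemma}\label{lem:transpose}
There are admissible operators $T^\sharp:Y^J\to Y_h$ and $R^\sharp:Y_h\to Y^J$ such that, for $L=T:X_h\to X^J$ and $L=R:X^J\to X_h$,
\[
(L^\sharp u,q)_F=(u,Lq)_F\qquad\text{for all $F$ and all $u,q$ in the respective domains}.
\]
\end{lemma}

\begin{proof}
Condition \eqref{A2} also holds for the pair $(Y^J,X^J)$. To see this, let $wu$ be $q$ times the product of quadratic bubbles on each grid box, and use $r\ge3$ and \eqref{weight}.

Let $(X,Y,\Pi)$ be $(X_h,Y_h,I_h)$ for $L=T$, where $I_h$ maps into $Y_h$, and $(X^J,Y^J,I_J)$ for $L=R$. By \eqref{A2} there is $s_F\in Y(F)\cap H^1_0(F)$ with
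\[
(s_F,q)_F=(u,Lq-q)_F+(u-\Pi u,q)_F\qquad\forall q\in X(F).
\]
We take the solution of minimal $L^2(F)$ norm, which depends linearly on $u|_F$. Let $\bar u$ be the $L^2(F)$ projection of $u$ onto the functions that are affine on each $\omega$. By \eqref{moments} we may replace $u$ by $u-\bar u$ in the first term, so
\[
\|s_F\|_F\lesssim\|u-\bar u\|_F+\|u-\Pi u\|_F .
\]
In particular $s_F=0$ for affine $u$. Let $K$ be a cell adjacent to $F$. Both differences are bounded pointwise by $Ch$ times a local supremum of $|\nabla u|$ in $K$. The inverse inequalities therefore give
\[
\|s_F\|_F\lesssim\|u\|_F\lesssim h^{-1/2}\|u\|_K,\qquad \|s_F\|_F\lesssim h^{1/2}\|\nabla u\|_K .
\]

Extend $s_F$ to $Y(K)$ by setting all nodal values off $F$ to zero. The extension vanishes on the other facets, and its norms in $L^2(K)$ and $H^1(K)$ are $\lesssim h^{1/2}\|s_F\|_F$ and $\lesssim h^{-1/2}\|s_F\|_F$. Then $L^\sharp u:=\Pi u+\sum_Fs_F$ has the required properties.
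\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fe}]
We first show that
\begin{equation}\label{splith}
\|q\|_{Q_h}^2\eqsim\inf\{\cE_{V_h}(g,q):g\text{ has its components in }X_h\}\qquad\forall q\in Q_h .
\end{equation}
By the proof of Lemma~\ref{lem:split}, it suffices to establish \eqref{MSW} with $f,g\in X_h(K)$ and $v\in V_0:=(Y_h(K)\cap H_0^1(K))^d$.

By \eqref{A1} there is an $L^2$-bounded operator $\Pi_1:L^2(K)^d\to V_0$ that preserves the moments against $\nabla X_h(K)$. Let $\Pi_0$ be Cl\'ement's interpolant into $V_0$. The Fortin operator $\Pi_0+\Pi_1(\id-\Pi_0)$ preserves $(\div v,f)_K$ for $v\in H_0^1(K)^d$. It is bounded in $L^2$ and, by the inverse inequality, in $H^1_0$. So the supremum in \eqref{MSW} may be restricted to $V_0$. In the infimum we replace $g$ by its $L^2$ projection onto $X_h(K)$. This projection fixes $f$ and is stable in the $H^1$ seminorm on quasi-uniform meshes. This proves \eqref{splith}.

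By Lemmas~\ref{lem:adm} and~\ref{lem:transpose}, for $\mu$ with components in $X_h$ and $v\in V^J$,
\[
\langle T\mu,v\rangle=\langle\mu,T^\sharp v\rangle\lesssim\|\mu\|_{V_h'}\|v\|_V .
\]
Together with Lemma~\ref{lem:adm} for $c$ and $e$, this gives $\cE_{V^J}(Tg,Tq)\lesssim\cE_{V_h}(g,q)$. In the same way, $\cE_{V_h}(Rg,Rq)\lesssim\cE_{V^J}(g,q)$ for $g$ and $q$ with components in $X^J$. By \eqref{splith},
\[
N_J(Tq)\lesssim\|q\|_{Q_h}\quad\forall q\in Q_h,\qquad \|Rq\|_{Q_h}\lesssim N_J(q)\quad\forall q\in Q[X^J].
\]
Since $RT=\id$, Lemma~\ref{lem:decouple} yields
\[
\|q\|_{Q_h}^2\eqsim\min\Big\{\sum_\lambda\tn{q_\lambda}_{\lambda,J}^2:\ q_\lambda\in P_\lambda Q[X^J],\ \sum_\lambda Rq_\lambda=q\Big\}.
\]
The block seminorms are finite here, as the choice $g_K=M_K(M_K+E_K)^{-1}B_Kq_K$ shows.

Let $Z$ be the kernel of $\|\cdot\|_{Q_h}$, so that $\ker\mathcal A_h=\{0\}\times Z$. Then $R_{Q,\lambda}$ maps $\ker\mathsf S_\lambda$ into $Z$. For a functional $f$ that annihilates $Z$, dualizing the last equivalence gives
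\[
\|f\|_{Q_h'}^2\eqsim\sum_\lambda f^TR_{Q,\lambda}\mathsf S_\lambda^+R_{Q,\lambda}^Tf .
\]
The corresponding statement for $V_h$ follows in the same way from \eqref{main} and from Lemmas~\ref{lem:adm} and~\ref{lem:transfer}, the latter for $Y_h$. So $\mathcal B_h$ is spectrally equivalent to the Riesz preconditioner in Theorem~\ref{thm:fitted}, which proves (i).

For (ii), note that there are $O(\#\cT\,2^{sJ})$ nontrivial blocks with $|\lambda|=s$. For $s\ge1$ each is supported in the cells around one vertex. On each cube its functions, including $wv$ for $v\in V^J_\lambda$, form a space of dimension $O(J^{d-s})$ and are polynomials of bounded degree on $O(J^{d-s})$ boxes.

By \eqref{weight}, the pairing $\langle\mu,v\rangle$ has polynomial integrands. Each scalar form occurring in $a$, $c$ and $e$ is, on each box, the integral of a sum of squares of polynomials of bounded degree against a weight $\eqsim1$. A fixed Gauss rule that is exact for these squares and for the pairing therefore changes $a$, $c$ and $e$ only by bounded factors. This does not affect (i).

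Assembling a block, imposing its linear constraints, eliminating $v$ and $g$, and inverting thus take $O(J^{3(d-s)})$ operations. We have $\sum_{s=1}^d2^{sJ}J^{3(d-s)}\lesssim2^{dJ}$. Finally, choose a basis of $p_0\sX^J$ among $1$, $x$ and the $\psi_{jl}$. Nodal values are then obtained from block coefficients by the fast wavelet transform in each direction, in $O(2^{dJ})$ operations per cube. The same bound holds for the transposed map, and $R$ is sparse.
\end{proof}

\begin{remark}\label{rem:variable}
The norms \eqref{norms} change by bounded factors if $a$ and $c$ do. So both theorems extend to variable or anisotropic coefficients in $a$ and $c$ that are comparable, on each cell and facet, to those in \eqref{forms}. The constants then also depend on the comparison.
\end{remark}

\section{Applications of the framework}\label{sec:appl}

To apply the results one only writes a model in the form \eqref{forms} and checks \eqref{definite}. In each example, every parameter may take a different value on every cell or facet, and the type of boundary condition may change from facet to facet. Robust norms are then given by \eqref{main}, and a robust preconditioner of linear cost by \eqref{prec}.

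\subsection{Generalized Poisson and Stokes equations with interfaces}

\begin{example}
For $-\div(\omega\nabla p)+\rho p=f$ take $n_K=0$, $m_K=1$, $C_K=\rho_K$ and $D_K=\omega_K$, and let $\mathbb Q_F$ express continuity and the Dirichlet conditions. As there are no vector fields, we may choose $k'=k+d$, and Assumption~\ref{ass} holds. The condition number is bounded independently of both jumps and of $h$, with no logarithmic factor and no outlying eigenvalues; compare \cite{KXZ}. A membrane of conductance $\theta_F$ is obtained by dropping continuity and setting $H_F=\theta_F\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
\end{example}

\begin{example}
One implicit time step of length $\tau$ for a multiphase Stokes flow has $n_K=m_K=1$ and
\[
M_K=\rho_K/\tau,\qquad E_K=2\mu_K,\qquad B_K=-1,\qquad C_K=D_K=0,
\]
with densities $\rho_K>0$ and viscosities $\mu_K\ge0$. The velocity is continuous and the pressure may jump. For linear fluid--structure interaction, a solid cell with Lam\'e parameters $\mu_K$ and $\lambda_K>0$ has $E_K=2\tau\mu_K$ and $C_K=(\tau\lambda_K)^{-1}$ instead. Condition \eqref{definite} holds because $M_K>0$. The bounds are uniform in $\tau$ and in all densities, viscosities and Lam\'e parameters.
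\end{example}

\subsection{Stokes--Darcy problem}

\begin{example}
With the Darcy equation in primal form, the bilinear forms are
\begin{align*}
a(u,v)&=(2\mu\,\varepsilon(u),\varepsilon(v))_{\Omega_S}+(\beta_\tau u_\tau,v_\tau)_\Gamma,\\
b(v,q)&=-(\div v,q_S)_{\Omega_S}+(v\cdot\mathbf n,q_D)_\Gamma,\qquad
c(p,q)=(\kappa\nabla p_D,\nabla q_D)_{\Omega_D},
\end{align*}
where $u_\tau$ is the tangential part of $u$ on the interface $\Gamma$. Stokes cells have $n_K=m_K=1$, and Darcy cells have $n_K=0$, $m_K=1$. On $\Gamma$ we take $G_F=\beta_\tau(\id-\mathbf n\mathbf n^T)$ and $B_F\gamma_Fq=q_D\mathbf n$. Condition \eqref{definite} holds if $\mu>0$ and each component of $\Omega_S$ has a no-slip facet. No fractional operator has to be chosen. The behaviour along $\Gamma$, and where $\Gamma$ meets the boundary, is computed in the blocks with $|\lambda|<d$.
\end{example}

\subsection{Poromechanics}

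\begin{example}
Biot's model with the solid pressure $p_S=-\lambda_s\div u$ and the fluid pressure $p_F$, scaled as in \cite{HKLP}, has $n_K=1$, $m_K=2$ and
\[
M_K=0,\quad E_K=1,\quad B_K=-(1,1),\quad C_K=\operatorname{diag}(\lambda_s^{-1},c_0),\quad D_K=\operatorname{diag}(0,\kappa).
\]
The matrix in \eqref{symbol} is
\[
\begin{pmatrix}1+\lambda_s^{-1}&1\\1&1+c_0+\kappa\omega^2\end{pmatrix}.
\]
This is the symbol of the pressure norm found in \cite{HKLP} by a suitable choice of seminorm. Here it results from a calculation, and Theorem~\ref{thm:main} also covers jumps in the shear modulus, the Biot--Willis coefficient and the remaining parameters.
\end{example}

\begin{example}
Consider one time step for a free fluid coupled to a poroelastic medium with $N$ fluid networks. A porous cell carries the solid velocity $u$, the fluxes $z_1,\dots,z_N$, the solid pressure $p_S$ and the network pressures $p_1,\dots,p_N$. Its contributions to the three forms are
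\begin{align*}
a:\quad&\tau^{-1}\rho\|u\|_K^2+2\tau\mu\|\varepsilon(u)\|_K^2+\sum_i\big(\kappa_i^{-1}\|z_i\|_K^2+\nu_i\|\varepsilon(z_i)\|_K^2\big),\\
b:\quad&-\Big(\div u,\,p_S+\sum_i\alpha_ip_i\Big)_K-\sum_i(\div z_i,p_i)_K,\\
c:\quad&(\tau\lambda_s)^{-1}\|p_S\|_K^2+\tau^{-1}\sum_ic_i\|p_i\|_K^2+\sum_{i<j}\beta_{ij}\|p_i-p_j\|_K^2 .
\end{align*}
The Brinkman viscosities $\nu_i$, the storage coefficients $c_i$ and the exchange coefficients $\beta_{ij}$ may vanish. On a facet shared with a fluid cell of velocity $u_f$, the subspace $\mathbb V_F$ expresses the mass balance $(u_f-u-\sum_iz_i)\cdot\mathbf n=0$. The matrix $G_F$ represents the friction $\beta_\tau|(u_f-u)_\tau|^2$ and the entry resistances $\sum_ir_i(z_i\cdot\mathbf n)^2$. Condition \eqref{definite} holds for positive densities and permeabilities. The constants in Theorem~\ref{thm:main} and Theorem~\ref{thm:fe}(i) are independent of all these parameters and of $N$.
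\end{example}

\section{Conclusion}

For perturbed saddle-point problems of the form \eqref{forms}, one decomposition block diagonalizes the fitted norms uniformly in all coefficients and interface conditions (Theorem~\ref{thm:main}). The choice of seminorms and the proof of an inf-sup condition are thereby replaced by linear algebra on small blocks. For standard finite elements this gives a robust preconditioner of linear cost (Theorem~\ref{thm:fe}). No decomposition into blocks of bounded size has the same stability (Proposition~\ref{prop:lower}).

The results require $a$ to be definite, and the discrete result requires meshes that are quasi-uniform in each cell. They do not cover unbounded spatial anisotropy, convection, or couplings through the curl such as the mixed vector Laplacian. We have not optimized the constants or tested the preconditioner numerically.

\end{document}
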